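\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\ev}{\mathbf e}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dev}{{\rm dev}}
\newcommand{\ra}{\mathsf a}
\newcommand{\rb}{\mathsf b}
\newcommand{\rc}{\mathsf c}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A necessary and sufficient condition for long time existence\\ for the master equations with a major player}
\author{Claude}
\date{Autonomous unpublished manuscript}
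\maketitle

\begin{abstract}
We find all the couplings for which the master equations of a mean field game with a major player can be solved on every time interval, whatever the private costs of the players. On the torus and for quadratic Hamiltonians, this is possible if and only if the coupling of the minor players is monotone in the sense of Lasry and Lions and the interaction with the major player goes one way only. In every other case, and for every volatility of the major player, some smooth private costs produce a shock in finite time. Thus the monotonicity condition has no counterpart for games in which the major player and the crowd influence each other. For games without a major player, our result shows that this condition is necessary as well as sufficient.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the master equations of mean field games (MFG) with a major player on long time intervals. Cardaliaguet, Cirant and Porretta \cite{CCP} solved these equations in short time. They observed that no structure condition comparable to the Lasry--Lions monotonicity was known for them. We prove that there is none, in a sense made precise below, and that monotonicity itself cannot be weakened.

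We begin with the equations. The major player lives on the torus $\T^{d_0}$ and the minor players on $\T^d$. Their values $U^0=U^0(t,x_0,m)$ and $U=U(t,x_0,x,m)$ solve
\be\label{eq.master}
\left\{\begin{array}{rl}
(i)& -\partial_t U^0-\nu\Delta_{x_0}U^0+\frac12|D_{x_0}U^0|^2+\mathcal AU^0=\lambda F^0(x_0,m)+V^0(t,x_0),\\[4pt]
(ii)& -\partial_t U-\nu\Delta_{x_0}U-\Delta_xU+\frac12|D_xU|^2+D_{x_0}U^0\cdot D_{x_0}U+\mathcal AU\\[2pt]
&\hspace{5.5cm}=\lambda F(x_0,x,m)+V(t,x),\\[4pt]
(iii)& U^0(T,\cdot)=0,\qquad U(T,\cdot)=0,
\end{array}\right.
\ee
where $m$ is the distribution of the minor players and
$$
\mathcal A\Phi=\int_{\T^d}\big(D_m\Phi(y)\cdot D_xU(t,x_0,y,m)-{\rm div}_yD_m\Phi(y)\big)\,m(dy).
$$
The constant $\nu>0$ measures the noise of the major player. The \emph{couplings} $F^0,F$ describe the interaction, and $\lambda>0$ is its strength. The \emph{private costs} $V^0,V$ are paid by each player according to its own position only.

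When there is no major player, long time existence follows from the monotonicity condition
\be\label{eq.mono}
\int_{\T^d}\big(F(x_0,x,m)-F(x_0,x,m')\big)\,(m-m')(dx)\geq0\qquad\forall x_0,m,m';
\ee
see \cite{LL07,CDLL,CD}. This is a condition on the coupling alone. It involves neither the horizon, nor the strength of the interaction, nor the private costs, and it is this property that we take as the meaning of a structure condition. Other sufficient conditions are known, such as displacement monotonicity \cite{Ah,GMMZ,GM}; the latter requires convexity of the private costs. Particular non-monotone games with several equilibria are given in \cite{BF,BC}.

Games with a major player go back to Huang \cite{H10}. System \eqref{eq.master} is due to Lasry and Lions \cite{LL18}, and its relation with Nash equilibria is explained in \cite{CCP2}. After \cite{CCP}, the short time theory was extended in \cite{Me,MZZ}. The long time results we know of require a large volatility. Delarue and Mou \cite{DM} assume \eqref{eq.mono} and take $\nu$ above a threshold depending on the data; the threshold is independent of $T$ if the interaction fades in time. Meynard \cite{Me} obtains a threshold under a joint monotonicity assumption on the two types of players. These works leave open whether a suitable relation between $F^0$ and $F$ could replace the largeness of $\nu$.

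Our aim is to answer this question. Let us say that the interaction is \emph{one-way} if $F^0$ does not depend on $m$, or if $D_xF$ does not depend on $x_0$. In the first case the major player is an exogenous source of randomness, and in the second the crowd ignores it. Fix any $\nu>0$ and $\lambda>0$. Our main result, Theorem \ref{thm.main}, implies:
\begin{quote}
\emph{System \eqref{eq.master} has a continuous solution for all $T$, $V^0$ and $V$ if and only if $F$ is monotone and the interaction is one-way.}
\end{quote}
The ``if'' part is classical in substance. The ``only if'' part is new, and it applies to every pair $(F^0,F)$. A two-way interaction leads to shocks however weak it is, however strongly monotone $F$ is, and however large $\nu$ is. It does so for opposed interests, as in the pursuit--evasion game
$$
F^0(x_0,m)=-\int_{\T^d} k(x_0-x)\,m(dx),\qquad F(x_0,x,m)=k(x_0-x)+F_1(x,m),
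$$
with $d_0=d$ and $k$ non-constant. It does so even when $F^0$ depends on $m$ alone.

Let us explain the ideas. By the Hopf--Cole transform, choosing the private costs amounts to imposing arbitrary gradient drifts on the players. Strong drifts confine them to finitely many routes and reduce the MFG to a finite game, whose payoffs are read off from $F^0$ and $F$. If monotonicity fails, we arrange the routes so that this is a coordination game. If the interaction is two-way, we let some minor players buy an \emph{option}: after seeing the move of the major player, they may shift slightly in a direction that the major player likes. The shift pays off for them after only one of the two possible moves. The more options are bought, the more the major player favors that move, and the more an option is worth. Self-fulfilling expectations of this kind recall the flood plain example of Kydland and Prescott \cite{KP}. The point of the option is that it makes the feedback positive whatever the signs of the couplings.

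Two equilibria of a limit game do not by themselves give a shock. An arbitrarily small common noise can restore uniqueness, through events of very small probability \cite{FP,Fo}. We therefore make the incentives uniform in the position of the major player, and we follow the crowd along \emph{every} path of the major player. The tool for this is a semiconcavity estimate, which turns bounds on the value into bounds on the feedback.

We should also say what is not covered. Our private costs are large and depend on time. The theorem says nothing about conditions which restrict them, for instance by convexity or by their size relative to $\nu$. It does not treat an additive common noise in the dynamics of the minor players.

Here is the plan. Section \ref{sec.not} contains the notation and the assumptions. In Section \ref{sec.main} we state the theorem and deduce its negative part from two propositions, which are proved in Sections \ref{sec.shock} and \ref{sec.cont}. Section \ref{sec.pos} gives the positive part. Two appendices deal with confined diffusions and with stochastic Hamilton--Jacobi equations.

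%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and assumptions}\label{sec.not}

\subsection{Notation}

We set $\T^d=\R^d/\mathbb Z^d$ and identify functions on $\T^d$ with periodic functions. The set $\cP$ of probability measures on $\T^d$ is compact for the Wasserstein distances ${\bf d}_1\leq{\bf d}_2$. For ${\bf x}=(x_1,\dots,x_N)$ we write $m_{\bf x}=\frac1N\sum_i\delta_{x_i}$. The derivatives $\frac{\delta}{\delta m}$ and $D_m=D_y\frac{\delta}{\delta m}$ are those of \cite{CDLL}. We write $P_s=e^{s\Delta}$, and $B$ is a $d$-dimensional Brownian motion.

We use three standard facts about the relative entropy $\mathcal H$. First, if two diffusions with noise $\sqrt2B$ have the same initial law and bounded drifts differing by $\beta$, then the entropy of the first with respect to the second is at most $\frac14\E\int|\beta|^2dt$. Second, $\mathcal H$ controls the total variation distance (Pinsker's inequality), and for every event $A$
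\be\label{eq.entropy}
\PP(A)\leq\frac{\mathcal H(\PP|\PP')+\log2}{\log(1+1/\PP'(A))}.
\ee
Third, if $\chi$ is bounded and Borel, then (see \cite{BD})
\be\label{eq.BD}
\inf_\alpha\E\Big[\chi\Big(x+\int_0^s\alpha_t\,dt+\sqrt2B_s\Big)+\frac12\int_0^s|\alpha_t|^2dt\Big]=-2\log P_se^{-\chi/2}(x),
\ee
the infimum being over bounded adapted processes.

\subsection{Assumptions on the data}

The dimensions $d_0,d\geq1$ and the constant $\nu>0$ are arbitrary. The maps $F^0:\T^{d_0}\times\cP\to\R$ and $F:\T^{d_0}\times\T^d\times\cP\to\R$ are of class $C^1$ in $m$. We assume that $F^0$, $F$, $D_mF^0$, $D_mF$ and all their space derivatives are continuous. Private costs are always of class $C^\infty$. We call $F$ \emph{monotone} if \eqref{eq.mono} holds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The master equations with a major player}\label{sec.main}

We call $(U^0,U)$ a \emph{classical solution} if the derivatives in \eqref{eq.master} exist and are continuous, the system holds, and $D_xU$ is Lipschitz continuous in $m$. This is the kind of solution built in \cite{CCP}. In order to show that true discontinuities appear, we work with a weaker notion, namely a Markov equilibrium with a continuous value.

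Given $(t_0,x_0)$, let $X^0$ be the canonical process on $\Omega^0=C([t_0,T];\T^{d_0})$. Let $P^0$ be the law under which it is a Brownian motion with generator $\nu\Delta$ starting from $x_0$. The Brownian motion $B$ is independent of $X^0$. A \emph{control} is a bounded process, progressively measurable for the filtration of $(X^0,B)$.

\begin{Definition}\label{def.sol}
Let $U$ be continuous on $[0,T]\times\T^{d_0}\times\T^d\times\cP$, with $U(T,\cdot)=0$ and with $D_xU$ uniformly Lipschitz continuous in $x$. We say that $U$ is a \emph{continuous solution} of \eqref{eq.master} if, for every $(t_0,x_0,m)$, there is a continuous adapted $\cP$-valued process $(m_t)$ on $\Omega^0$ with the following properties, where $u_t=U(t,X^0_t,\cdot,m_t)$.
\begin{itemize}
\item[(a)] For $P^0$-almost every path of $X^0$, $m_t$ is the law of $X_t$, where $dX_t=-Du_t(X_t)dt+\sqrt2dB_t$ and $X_{t_0}$ has law $m$.
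\item[(b)] Give $X^0$ the law
\be\label{eq.Gibbs}
Q\ \propto\ \exp\Big(-\frac1{2\nu}\int_{t_0}^T\big(\lambda F^0(X^0_t,m_t)+V^0(t,X^0_t)\big)dt\Big)\,P^0.
\ee
Then, for all $x$ and $t'\in(t_0,T]$,
\be\label{eq.DPP}
u_{t_0}(x)=\min_\alpha\E\Big[u_{t'}(X_{t'})+\int_{t_0}^{t'}\Big(\frac12|\alpha_t|^2+\lambda F(X^0_t,X_t,m_t)+V(t,X_t)\Big)dt\Big],
\ee
where $dX_t=\alpha_tdt+\sqrt2dB_t$ and $X_{t_0}=x$. The minimum is attained by $\alpha_t=-Du_t(X_t)$.
\end{itemize}
\end{Definition}

Formula \eqref{eq.Gibbs} is the best response of the major player, because its control cost equals $2\nu\mathcal H(Q|P^0)$.

\begin{Lemma}
If $(U^0,U)$ is a classical solution, then $U$ is a continuous solution.
\end{Lemma}

\begin{proof}
For each path of $X^0$, the McKean--Vlasov equation in (a) has Lipschitz coefficients, so it defines an adapted flow. Along this flow, $\frac d{dt}\Phi(m_t)=-\mathcal A\Phi$. By It\^o's formula and \eqref{eq.master}-(i), the process
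$$
\exp\Big(-\frac1{2\nu}\Big[U^0(t,X^0_t,m_t)+\int_{t_0}^t(\lambda F^0+V^0)\,ds\Big]\Big)
$$
is a multiple of the Girsanov density of the drift $-D_{x_0}U^0$. So $X^0$ has this drift under $Q$. By \eqref{eq.master}-(ii), for any control $\alpha$, the drift of $u_t(X_t)$ is then $\frac12|\alpha+Du|^2-\frac12|\alpha|^2-\lambda F-V$. This gives (b).
\end{proof}

We can now state our result.

\begin{Theorem}\label{thm.main}
Let the assumptions of Section \ref{sec.not} hold.
\begin{itemize}
\item[(i)] If $F$ is monotone and the interaction is one-way, then \eqref{eq.master} has a continuous solution for all $\lambda$, $T$, $V^0$ and $V$.
\item[(ii)] Otherwise there is a constant $\Theta$, depending only on $F^0$, $F$ and $\nu$, with the following property. Whenever $\lambda T\geq\Theta$, there are smooth private costs $V^0$, $V$ for which \eqref{eq.master} has no continuous solution, and hence no classical solution.
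\end{itemize}
\end{Theorem}

Part (ii) covers both a fixed interaction on a long horizon and a strong interaction on a fixed horizon. Taking $F^0=0$ and $F$ independent of $x_0$, we obtain the following consequence for the usual first order master equation.

\begin{Corollary}
If $F=F(x,m)$ is not monotone, there are $T>0$ and a smooth $V$ such that the equation $-\partial_tU-\Delta_xU+\frac12|D_xU|^2+\mathcal AU=F+V$, with $U(T,\cdot)=0$, has no classical solution.
\end{Corollary}

Part (i) is proved in Section \ref{sec.pos}. The proof of (ii) is given at the end of this section, after two preliminary steps.

\subsection{Private costs as drifts}\label{sub.drift}

Let $\phi^0(t,x_0)$, $\phi(t,x)$, $\psi^0(t,x_0)$ and $\psi(t,x)$ be smooth, with $\phi^0(T)=\phi(T)=0$. We call $\psi^0$ and $\psi$ the \emph{fees}. Take
\be\label{eq.V}
V^0=-\partial_t\phi^0-\nu\Delta\phi^0+\tfrac12|D\phi^0|^2+\psi^0,\qquad V=-\partial_t\phi-\Delta\phi+\tfrac12|D\phi|^2+\psi .
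\ee
Let $R^0$ and $R$ be the laws of the diffusions with generators $\nu\Delta-D\phi^0\cdot D$ and $\Delta-D\phi\cdot D$. Put $f^0_t=\lambda F^0(X^0_t,m_t)+\psi^0(t,X^0_t)$ and $f_t(x)=\lambda F(X^0_t,x,m_t)+\psi(t,x)$. By It\^o's formula, \eqref{eq.Gibbs} becomes
\be\label{eq.Gibbs2}
Q\ \propto\ \exp\Big(-\frac1{2\nu}\int_{t_0}^Tf^0_t\,dt\Big)R^0,
\ee
and $v=U-\phi$ satisfies
\be\label{eq.v}
v(t_0,x_0,x,m)=\min_\beta\E\int_{t_0}^T\Big(\frac12|\beta_t|^2+f_t(X_t)\Big)dt,\qquad dX_t=(\beta_t-D\phi(t,X_t))dt+\sqrt2dB_t.
\ee
The minimum is attained by $\beta=-D_xv$.

\subsection{Bistable values}

From now on we shift time, so that the game ends at some $\bar T>0$ and starts before $0$. The shock will form in a short interval $[-\tau,0]$. The role of $[0,\bar T]$ is to produce a suitable value at time $0$.

A \emph{layout} consists of a number $\ell\in(0,1/10]$, points $\bar x_1,\dots,\bar x_N\in\T^d$ at mutual distance at least $10\ell$, a nonempty set $\mathcal J\subset\{1,\dots,N\}$ and a unit vector $\ev$. Given $K\geq1$ and $\tau>0$ with $r:=\sqrt{K\tau}\leq\ell/2$, we set
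$$
z_i^0=\bar x_i-r\ev,\qquad z_i^1=\bar x_i+r\ev,\qquad Z_0=\{z_i^0,z_i^1:i\in\mathcal J\}\cup\{\bar x_i:i\notin\mathcal J\}.
$$
Let $O_i$ be the ball of center $\bar x_i$ and radius $\ell$, and let $O_i^j$ be the ball of center $z_i^j$ and radius $3r/4$. For $\delta\in(0,1)$ and $j\in\{0,1\}$, define
$$
\mathcal M^j=\Big\{m\in\cP:\ m(O_i)\geq\frac{1-\tau}N\ \ \forall i,\qquad m(O_i^j)\geq\frac{1-\delta}N\ \ \forall i\in\mathcal J\Big\}.
$$
Finally we fix $\ep=10^{-7}$ and a smooth function $g$ such that
$$
\Big|g-\min\Big(K,\frac{\dist(\cdot,Z_0)^2}{2\tau}\Big)\Big|\leq1 .
$$

\begin{Definition}
A continuous map $v=v(x_0,x,m)$ is \emph{bistable} if, for all $j\in\{0,1\}$, $i\in\mathcal J$, $x_0\in\T^{d_0}$ and $m\in\mathcal M^j$, the function $\tilde v=v(x_0,\cdot,m)-v(x_0,z_i^j,m)$ satisfies
\be\label{eq.bistable}
\tilde v\leq\ep K\ \text{ in }O_i^j,\qquad\tilde v\geq-\ep K\ \text{ in }O_i,\qquad\tilde v\geq K/2\ \text{ in }O_i^{1-j}.
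\ee
\end{Definition}

In words, each player prefers the side chosen by the crowd, wherever the major player is.

\begin{Proposition}\label{prop.shock}
Fix a layout and $\delta$. There is $K_0$ such that, for $K\geq K_0$, $M_0>0$ and $\lambda>0$, the following holds when $\tau$ is small enough. If $V=0$ on $[-\tau,0]$, then no continuous solution on $[-\tau,\bar T]$ satisfies $U(0,\cdot)=g+v$ with $v$ bistable and $|v|\leq M_0$.
\end{Proposition}

\begin{Proposition}\label{prop.cont}
Assume that $F$ is not monotone, or that the interaction is not one-way. Then there are a layout and $\delta$ such that, for every large $K$, there is $S>0$ with the following property. For any $\lambda>0$, set $\bar T=S/\lambda$. There is $M_0$ such that, for every small $\tau$, one can find smooth $V^0,V$ on $(-\infty,\bar T]$, with $V=0$ for $t\leq0$, for which every continuous solution satisfies $U(0,\cdot)=g+v$ with $v$ bistable and $|v|\leq M_0$.
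\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}-(ii)]
Take the layout and $\delta$ of Proposition \ref{prop.cont}, fix $K$ large enough for both propositions, and set $\Theta=S+1$. If $\lambda T\geq\Theta$, the interval $[\bar T-T,\bar T]$ contains $[-1/\lambda,\bar T]$. Choose $\tau\leq1/\lambda$ small enough for both propositions. With the private costs of Proposition \ref{prop.cont}, a continuous solution on $[\bar T-T,\bar T]$ would contradict Proposition \ref{prop.shock}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formation of a shock}\label{sec.shock}

This section contains the proof of Proposition \ref{prop.shock}. Suppose that $U$ is a continuous solution with $U(0,\cdot)=g+v$, where $v$ is bistable and $|v|\leq M_0$. Starting from $m_*=\frac1N\sum_i\delta_{\bar x_i}$ at time $-\tau$, we shall show that the players at $\bar x_i$, $i\in\mathcal J$, must head both for $z_i^0$ and for $z_i^1$. We take $\tau$ so small that $\lambda\tau\|F\|_\infty\leq1$ and $\lambda\tau^2\|D^2_{xx}F\|_\infty\leq1$. Then $|U|\leq M:=K+M_0+2$ on $[-\tau,0]$.

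\subsection{Estimates on the value}

\begin{Lemma}\label{lem.semi}
For $t\in[-\tau,0)$ and $\eta\in\R^d$,
\be\label{eq.semi}
U(t,x_0,x+\eta,m)\leq U(t,x_0,x,m)+D_xU(t,x_0,x,m)\cdot\eta+\frac{|\eta|^2}{|t|}.
\ee
Moreover $|D_xU|\leq3\sqrt{M/|t|}$.
\end{Lemma}

\begin{proof}
Let $\alpha$ be optimal in \eqref{eq.DPP} for the point $x$, with $t'=0$. From $x+\eta$ use the control $\alpha-\eta/|t|$. The two trajectories differ by $\eta|s|/|t|$ at time $s$, so they meet at time $0$. Expanding the running cost to second order gives \eqref{eq.semi} with some linear term in $\eta$, and this term must be $D_xU\cdot\eta$. For the last claim take $\eta$ opposite to $D_xU$, with $|\eta|=\sqrt{2M|t|}$.
\end{proof}

Fix $j\in\{0,1\}$. For each $i\in\mathcal J$ we use the rescaled quantities
$$
t=\tau s,\qquad x=\bar x_i+ry,\qquad\hat U=U/K,\qquad a=(z_i^j-\bar x_i)/r=\pm\ev .
$$
Since $K=r^2/\tau$, the optimal dynamics becomes $dY=-D_y\hat U\,ds+\sqrt{2/K}\,dB$. For $s\in[-1,0]$ define
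$$
\bar u(s,y)=\frac{|y-a|^2}{2(1+|s|)},\qquad\zeta(s)=\frac{1+s}2\,a,\qquad\mathcal T_s=\Big\{y:|y-\zeta(s)|\leq\frac1{20}\Big\}.
$$
Note that $\dot\zeta=-D\bar u(s,\zeta)$, that $\zeta(-1)=0$, and that $\bar u\leq9/32$ in $\mathcal T_s$. We measure the distance from $U$ to $\bar u$ by
$$
\dev(t,m)=\max_{i\in\mathcal J}\ \max_{x_0}\ \mathop{\rm osc}_{y\in\mathcal T_s}\big(\hat U-\bar u\big).
$$
This function is uniformly continuous on $[-\tau,0]\times\cP$.

\begin{Lemma}\label{lem.comp}
Let $K$ be large and then $\tau$ small. Let $(t,m)\in[-\tau,0]\times\cP$. Suppose that, for every $x_0$, the flow starting from $(t,x_0,m)$ almost surely belongs to $\mathcal M^j$ at time $0$. Then $\dev(t,m)\leq4\ep$.
\end{Lemma}

\begin{proof}
Fix $i$ and $x_0$, and set $c=v(0,X^0_0,z_i^j,m_0)/K$, where $m_0$ is the value of the flow at time $0$. We bound the random terminal cost $\hat u_0-c$ by deterministic functions. It lies between $-2M/K$ and $2M/K$ everywhere. By \eqref{eq.bistable},
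$$
\hat u_0(y)-c\leq\tfrac12|y-a|^2+\ep+K^{-1}\qquad\text{if }|y-a|<3/4.
$$
We also have
$$
\hat u_0(y)-c\geq\min\big(\tfrac12|y-a|^2,\tfrac9{32}\big)-\ep-K^{-1}\qquad\text{if }|y|<\ell/r.
$$
Indeed, this is clear if $y$ is closer to $a$ than to $-a$. Otherwise either $|y+a|<3/4$ and the third inequality in \eqref{eq.bistable} applies, or $\frac12|y+a|^2\geq\frac9{32}$.

Now use \eqref{eq.DPP} with $t'=0$. The random variable $c$ does not depend on the control, and $X^0$ is independent of $B$. So \eqref{eq.BD} shows that, up to an error $1/K$ due to $F$, the function $\hat U-\E c$ lies between the values of $-\frac2K\log P_{|s|/K}e^{-K\chi/2}$ for the lower and the upper bound $\chi$. A Gaussian computation gives, for any Borel set $A$,
$$
P_{|s|/K}\big({\bf 1}_A\,e^{-K|\cdot-a|^2/4}\big)(y)=(1+|s|)^{-d/2}e^{-K\bar u(s,y)/2}\,\PP(G\in A),
$$
where $G$ is Gaussian with mean $a+(y-a)/(1+|s|)$ and covariance at most $I/K$. Let $y\in\mathcal T_s$. The mean is then within $0.55$ of $a$, so $\PP(|G-a|<3/4)\geq1/2$ for large $K$. This yields $\hat U-\E c\leq\bar u+\ep+C/K$, with $C$ depending only on $d$.

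For the lower bound, the region $|y|\geq\ell/r$ contributes at most $e^M\PP(\sqrt2|B_\tau|\geq\ell/2)$. This is less than $e^{-9K/64}$ for small $\tau$. As $\bar u\leq9/32$ in $\mathcal T_s$, we get $\hat U-\E c\geq\bar u-\ep-C/K$. Hence $|\hat U-\E c-\bar u|\leq2\ep$ in $\mathcal T_s$ when $K$ is large.
\end{proof}

\begin{Lemma}\label{lem.grad}
If $t<0$ and $\dev(t,m)\leq6\ep$, then for all $x_0$ and $i\in\mathcal J$,
$$
|D_y\hat U-D\bar u|\leq7\sqrt{\ep/|s|}\qquad\text{for }|y-\zeta(s)|\leq1/40.
$$
\end{Lemma}

\begin{proof}
Inequality \eqref{eq.semi} is unchanged by the rescaling. Let $|\eta|=\sqrt{\ep|s|}\leq1/40$. By \eqref{eq.semi} and the convexity of $\bar u$,
$$
(D\bar u-D_y\hat U)(y)\cdot\eta\leq(\bar u-\hat U)(y+\eta)-(\bar u-\hat U)(y)+\frac{|\eta|^2}{|s|}\leq7\ep .\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop.shock}}

Call a bounded Borel vector field $b$ on $[-\tau,0)\times\T^d$ \emph{admissible} if $|b|\leq3\sqrt{M/|t|}$ and if, for each $i\in\mathcal J$, the rescaled field $\hat b=(\tau/r)b$ satisfies
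$$
|\hat b+D\bar u|\leq7\sqrt{\ep/|s|}\qquad\text{for }|y-\zeta(s)|\leq1/40.
$$
Such fields exist: take $\hat b=-D\bar u$ in these sets and $b=0$ elsewhere. Switching from one admissible field to another at a given time preserves admissibility. Let $\mathcal K_t$ be the set of the laws at time $t$ of the solutions of $dX=b\,dt+\sqrt2dB$, with $b$ admissible and $X_{-\tau}$ of law $m_*$.

We claim that $\mathcal K_0\subset\mathcal M^j$. Starting from $\bar x_i$, the displacement is at most $6\sqrt{M\tau}+\sqrt2|B_\tau|$. For small $\tau$, this is less than $\ell$ with probability at least $1-\tau$. If $i\in\mathcal J$, then, as long as $|Y-\zeta|\leq1/40$,
$$
d(Y-\zeta)=\Big(-\frac{Y-\zeta}{1+|s|}+E_s\Big)ds+\sqrt{2/K}\,dB,\qquad|E_s|\leq7\sqrt{\ep/|s|}.
$$
Therefore $|Y-\zeta|\leq14\sqrt\ep+2\sqrt{2/K}\sup|B|$ during that time. Since $14\sqrt\ep<1/80$, for large $K$ the bound $|Y-\zeta|<1/40$ holds up to $s=0$ with probability at least $1-\delta$. In that case $|Y_0-a|<3/4$. The claim follows.

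Set $\mathcal D(t)=\sup_{m\in\mathcal K_t}\dev(t,m)$. The flows defining $\mathcal K_t$ have a common modulus of continuity in time, so $\mathcal D$ is continuous. By Lemma \ref{lem.comp}, $\mathcal D(0)\leq4\ep$. We now show that
\be\label{eq.boot}
\mathcal D\leq5\ep\ \text{ on }[t,0]\qquad\Longrightarrow\qquad\mathcal D(t)\leq4\ep .
\ee
Let $m\in\mathcal K_t$, let $x_0$ be arbitrary, and consider the flow starting from $(t,x_0,m)$. Fix a path of $X^0$ for which (a) of Definition \ref{def.sol} holds. Let $t^*\leq0$ be the largest time such that $\dev(t',m_{t'})\leq6\ep$ for $t'\in[t,t^*]$. By Lemmas \ref{lem.semi} and \ref{lem.grad}, the field $-Du$ satisfies the admissibility conditions on $[t,t^*)$. Hence $m_{t^*}\in\mathcal K_{t^*}$, and so $\dev(t^*,m_{t^*})\leq5\ep$. By continuity this forces $t^*=0$. Thus the flow almost surely ends in $\mathcal K_0\subset\mathcal M^j$, and Lemma \ref{lem.comp} gives \eqref{eq.boot}.

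By \eqref{eq.boot} and the continuity of $\mathcal D$, we have $\mathcal D\leq4\ep$ on $[-\tau,0]$. Apply Lemma \ref{lem.grad} at $t=-\tau$, $m=m_*$ and $y=0$:
$$
\Big|\frac\tau rD_xU(-\tau,x_0,\bar x_i,m_*)+\frac a2\Big|\leq7\sqrt\ep .
$$
This holds for $j=0$, where $a=-\ev$, and for $j=1$, where $a=\ev$. So $1\leq14\sqrt\ep$, which is false.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates on the continuation game}\label{sec.cont}

We now prove Proposition \ref{prop.cont}. We first reduce the game on $[0,\bar T]$ to a finite game, and then treat the two cases in turn.

\subsection{Reduction to a finite game}

We divide $[0,\bar T]$ into finitely many \emph{phases}, of lengths $S_k/\lambda$ with $\sum_kS_k=S$. A \emph{route} is a path which is constant on each phase. The minor players have a finite family of routes $(\xi_l)_{l\in\Gamma}$, which occupy distinct points in each phase. Each route is declared to be \emph{issued} from a point of $Z_0$. The routes issued from points of $O_i$ form \emph{group} $i$. We need two types of plans.
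\begin{itemize}
\item \emph{Type 1.} One route is issued from each point of $Z_0$. The major player has a single route $\xi^0_0$, which is constant.
\item \emph{Type 2.} There are two phases and $\mathcal J=\{1\}$. Two routes $\rb$ and $\rc$ are issued from $z_1^1$, and one route from each other point of $Z_0$. The route issued from $z_1^0$ is called $\ra$. The major player has two routes $\xi^0_0$, $\xi^0_1$, which differ in the first phase and agree in the second.
\end{itemize}
If $d=1$, we require that in each phase the routes be in the same cyclic order as the points of $Z_0$ from which they are issued. For type 2 we also require that $\ra,\rb,\rc$ follow each other in the direction $\ev$.

The fees $\psi^0,\psi$ will vanish for $t\leq0$. For $q\in\cP(\Gamma)$ put $\mu_t[q]=\sum_lq_l\delta_{\xi_l(t)}$. The costs of the finite game are
\begin{align*}
C^0(I,q)&=\int_0^{\bar T}\big(\lambda F^0(\xi^0_I(t),\mu_t[q])+\psi^0(t,\xi^0_I(t))\big)dt,\\
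C(I,l,q)&=\int_0^{\bar T}\big(\lambda F(\xi^0_I(t),\xi_l(t),\mu_t[q])+\psi(t,\xi_l(t))\big)dt .
\end{align*}
The routes are distinct in the first phase, so we may prescribe the integral of the fees along each route. The routes and the fees will not depend on $\tau$. We set
$$
M_0=\int_0^{\bar T}\big(\lambda\|F^0\|_\infty+\lambda\|F\|_\infty+\|\psi^0(t)\|_\infty+\|\psi(t)\|_\infty\big)dt .
$$

The next lemma is proved in Appendix \ref{app.conf}. It says that gradient drifts can make the players follow the routes. For type 2, the major player picks a route at time $h$, and the choice between $\rb$ and $\rc$ is made at time $2h$.

\begin{Lemma}\label{lem.routes}
Let $\tau$ and $h$ be small, and set $t_*=3h/2$. There are smooth maps $\phi^0_n,\phi_n$ $(n\geq1)$ on $(-\infty,\bar T]$, vanishing at $\bar T$, with $\phi_n(0)=g$ and $-\partial_t\phi_n-\Delta\phi_n+\frac12|D\phi_n|^2=0$ for $t\leq0$. There are also a route $I$, which is a function of $X^0_{t_*}$, and a route $L$, which is a function of $X_{\bar T}$, with the following properties.

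Under the laws $R^0$ and $R$ started at time $0$, with probability tending to $1$ as $n\to\infty$, uniformly in the starting points:
\begin{itemize}
\item[(R1)] $|X^0_t-\xi^0_I(t)|\leq h$ and $|X_t-\xi_L(t)|\leq h$, except during the first $5h$ units of time of each phase;
\item[(R2)] $L$ belongs to group $i$ if $X_0\in O_i$, and $L$ is issued from $z_i^j$ if $X_0\in O_i^j$;
\item[(R3)] for type 2, the event $\mathcal E=\{|X_{t_*}-z_1^1|\leq r/4\}$ occurs if and only if $L\in\{\rb,\rc\}$.
\end{itemize}
Moreover, for type 2, $R^0(I=0)\to1/2$ uniformly in the starting point. If $X$ starts at time $t_*$ within $r/4$ of $z_1^1$, then each of the events $L=\rb$ and $L=\rc$ has probability tending to $1/2$, uniformly in the starting point, and $X_{\bar T}$ is within $h$ of $\xi_L(\bar T)$ with probability tending to $1$.
\end{Lemma}

Define $V^0,V$ by \eqref{eq.V} with these maps. Then $V=0$ for $t\leq0$. For any continuous solution, $v=U-\phi_n$ satisfies $U(0,\cdot)=g+v(0,\cdot)$, and $|v(0,\cdot)|\leq M_0$ by \eqref{eq.v}. It remains to make $v(0,\cdot)$ bistable.

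Fix $j$, $x_0$ and $m\in\mathcal M^j$, and start the game from $(0,x_0,m)$. We write $v(x)$ for $v(0,x_0,x,m)$. We write $o(1)$ for a quantity which tends to $0$ when we let $n\to\infty$, then $h\to0$, then $\tau\to0$, uniformly in $x_0$, $m$, $x$ and the solution $U$. Let $p_l$ be the conditional probability of $\{L=l\}$ given $X^0$, for a player who starts with law $m$ and acts optimally. Let $\mathcal Q^j$ be the set of the $q\in\cP(\Gamma)$ which give mass $1/N$ to each group and, for each $i\in\mathcal J$, mass at least $(1-\delta)/N$ to the routes issued from $z_i^j$. From now on $q$ denotes the Euclidean projection of the random vector $p$ on $\mathcal Q^j$.

\begin{Lemma}\label{lem.finite}
We have $\E^Q|p-q|=o(1)$ and $\|Q-\tilde Q\|_{TV}=o(1)$, where
$$
\tilde Q\ \propto\ e^{-C^0(I,q)/(2\nu)}R^0 .
$$
Consider controls $\beta$ in \eqref{eq.v} for which $\E\int|\beta|^2dt$ is bounded by a fixed constant; the optimal control is one of them. Uniformly over these controls, (R1)--(R3) hold with probability $1-o(1)$, and
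\be\label{eq.cost}
\E\Big|\int_0^{\bar T}f_t(X_t)dt-C(I,L,q)\Big|=o(1).
\ee
\end{Lemma}

\begin{proof}
By \eqref{eq.v}, the optimal control satisfies $\E\int|\beta|^2\leq4M_0$. By \eqref{eq.Gibbs2}, $dQ/dR^0$ lies between $e^{-M_0/\nu}$ and $e^{M_0/\nu}$. For the controls under consideration, the law of $(X^0,X)$ thus has bounded entropy with respect to $R^0\otimes R$. By \eqref{eq.entropy}, properties (R1)--(R3) remain true with probability tending to $1$.

Property (R2) and the definition of $\mathcal M^j$ give $\E^Q|p-q|=o(1)$. Property (R1) and (a) of Definition \ref{def.sol} give $\E^Q\int{\bf d}_1(m_t,\mu_t[q])dt=o(1)$. Since $F^0$, $F$ and the fees are uniformly continuous, we obtain \eqref{eq.cost}, and also $\E^Q|\int f^0_tdt-C^0(I,q)|=o(1)$. The last estimate holds under $R^0$ as well. Both terms in it are bounded by $M_0$, so $\|Q-\tilde Q\|_{TV}=o(1)$.
\end{proof}

Use \eqref{eq.cost} for the optimal control, dropping the cost $\frac12|\beta|^2$, and then for $\beta=0$. We obtain two bounds:
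\be\label{eq.low}
v(x)\geq\E^Q\min_lC(I,l,q)-o(1)\qquad\text{for }x\in O_i\text{ or }x\in O_i^{j'},
\ee
where $l$ ranges over group $i$ in the first case, and over the routes issued from $z_i^{j'}$ in the second; and
\be\label{eq.up}
v(x)\leq\E^QC(I,l,q)+o(1)\qquad\text{for }x\in O_i^{j'},
\ee
if $l$ is the only route issued from $z_i^{j'}$.

\subsection{The non-monotone case}

Assume that \eqref{eq.mono} fails at some $x_0=y$. We keep the major player at $y$ and drop this variable from $F$.

\medskip\noindent\emph{Step 1: a discrete violation of monotonicity.} By continuity, \eqref{eq.mono} fails for two measures $m,m'$ with smooth positive densities. Put $\mu=m'-m$. The map $s\mapsto\int F(x,m+s\mu)\mu(dx)$ has a negative derivative at some $s\in(0,1)$; let $\bar m=m+s\mu$. Write $\mu=-{\rm div}(\bar mw)$ with $w$ smooth. Let $\ev$ be the first basis vector. Adding to $w$ a large multiple of $\ev/\bar m$, we may assume that $w\cdot\ev>0$. Integration by parts gives
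$$
\iint w(x)\cdot D_xD_mF(x,\bar m,x')\,w(x')\ \bar m(dx)\,\bar m(dx')<0 .
$$
This remains true when $\bar m$ is replaced by a close enough empirical measure $m^0=m_{\bf x}$ with distinct atoms $x_1,\dots,x_N$. If $d=1$, we number the atoms in cyclic order in the direction $\ev$. Set $x_i^0=x_i$, $x_i^1=x_i+\rho w(x_i)$ and $m^1=\frac1N\sum_i\delta_{x_i^1}$. By Taylor's formula we can fix $\rho>0$ so small that the $2N$ points are distinct and
$$
\kappa:=-\int\big(F(x,m^1)-F(x,m^0)\big)(m^1-m^0)(dx)>0 .
$$
If $d=1$, we may also assume that $x_i^1$ lies between $x_i$ and $x_{i+1}$.

\medskip\noindent\emph{Step 2: the plan.} We take $\bar x_i=x_i$, $\mathcal J=\{1,\dots,N\}$ and a plan of type 1 with $N$ phases, each with $S_k=4K/(N\kappa)$. In phase $k$, the route $(i,j)$ issued from $z_i^j$ occupies the point $x^j_{i+k}$, with indices modulo $N$. This rotation respects the cyclic order, and it exposes all groups to the same incentive.

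Let $q^j$ be the uniform distribution on the routes $(i,j)$, $1\leq i\leq N$. Then $\mu_t[q^j]=m^j$ for all $t$. Without fees, the difference $C(0,(i,1),q^j)-C(0,(i,0),q^j)$ equals
$$
d_j=\frac{4K}\kappa\int F(x,m^j)(m^1-m^0)(dx),
$$
and $d_0-d_1=4K$. We charge the fee $2K-d_0$ on the routes $(i,1)$, and no other fee. The difference is then $2K$ for $j=0$ and $-2K$ for $j=1$.

For $q\in\mathcal Q^j$ we have $\sum_l|q_l-q_l^j|\leq2\delta$. So replacing $q^j$ by $q$ changes the difference by at most $c_0K\delta$, where $c_0$ depends only on $F$ and $\kappa$. We fix $\delta$ with $c_0\delta\leq1$. Then
$$
C(0,(i,1-j),q)\geq C(0,(i,j),q)+K\qquad\forall q\in\mathcal Q^j .
$$
Put $c=\E^QC(0,(i,j),q)$. By \eqref{eq.low} and \eqref{eq.up}, we have $v=c+o(1)$ in $O_i^j$, $v\geq c-o(1)$ in $O_i$, and $v\geq c+K-o(1)$ in $O_i^{1-j}$. Hence \eqref{eq.bistable} holds for every small $\tau$, once $h$ and $n$ are suitably chosen. This proves Proposition \ref{prop.cont} in the non-monotone case.

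\subsection{The two-way case}

Assume now that $F^0$ depends on $m$ and that $D_xF$ depends on $x_0$. We fix $\delta=1/100$ and $K\geq10/\ep$.

\medskip\noindent\emph{Step 1: two configurations.} For all large $N$ there are a point $y'\in\T^{d_0}$, a configuration ${\bf x}'$ of $N$ distinct points and a unit vector $\ev'$ such that
$$
\kappa':=-\frac1N\,\ev'\cdot D_mF^0(y',m_{{\bf x}'},x_1')>0 .
$$
Indeed, for some $y'$ and all large $N$, the symmetric $C^1$ function ${\bf x}'\mapsto F^0(y',m_{{\bf x}'})$ is not constant. Similarly, for all large $N$ there are $y_0\neq y_1$ in $\T^{d_0}$, a configuration ${\bf x}$ of $N$ distinct points and a unit vector $\ev$ such that
$$
\kappa:=\ev\cdot\big(D_xF(y_0,x_1,m_{\bf x})-D_xF(y_1,x_1,m_{\bf x})\big)>0 .
$$
We fix one such $N$. If $d=1$ we can take $\ev=\ev'$, after exchanging $y_0$ and $y_1$ if needed. In that case we number both configurations in cyclic order in the direction $\ev$. The layout is given by $\bar x_i=x_i$, $\mathcal J=\{1\}$ and $\ev$.

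\medskip\noindent\emph{Step 2: the plan.} We use a plan of type 2, depending on a large number $\Lambda$ and a small number $\rho$:
$$
\begin{array}{c|c|c|c|c|c|c}
\text{phase}&S_k&\xi^0_I&\xi_\ra&\xi_\rb&\xi_\rc&\text{group }i\geq2\\\hline
1&3K/(\kappa\rho)&y_I&x_1-\rho^2\ev&x_1&x_1+\rho\ev&x_i\\
2&\Lambda/(\kappa'\rho)&y'&x_1'-\rho^2\ev'&x_1'&x_1'+\rho\ev'&x_i'
\end{array}
$$
Route $\ra$ is for the players without the option, $\rb$ for those who hold it and do not use it, and $\rc$ for those who use it. We write $o_\rho(1)$ for quantities that tend to $0$ as $\rho\to0$, for fixed $K$ and $\Lambda$, independently of $\lambda$, $\tau$, $h$ and $n$.

For $q\in\mathcal Q^j$, the measure $\mu_t[q]$ is within $\rho$ of $m_{\bf x}$ in phase 1 and of $m_{{\bf x}'}$ in phase 2. We expand the costs to first order in $\rho$. Without fees, $C(I,\rb,q)-C(I,\ra,q)=o_\rho(1)$ and
$$
C(I,\rc,q)-C(I,\rb,q)=\frac{3K}\kappa\,\ev\cdot D_xF(y_I,x_1,m_{\bf x})+\frac\Lambda{\kappa'}\,\ev'\cdot D_xF(y',x_1',m_{{\bf x}'})+o_\rho(1).
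$$
The main term is smaller by $3K$ for $I=1$ than for $I=0$. We can therefore choose $\psi$ so that, for $l\in\{\ra,\rb,\rc\}$ and uniformly in $q\in\mathcal Q^0\cup\mathcal Q^1$,
\be\label{eq.gamma}
\begin{gathered}
C(I,l,q)=C(I,\ra,q)+\gamma_I(l)+o_\rho(1),\\
\gamma_I(\ra)=0,\qquad\gamma_I(\rb)=K,\qquad\gamma_0(\rc)=2K,\qquad\gamma_1(\rc)=-K .
\end{gathered}
\ee
For the major player, the dependence on $q$ is $O(K)$ in phase 1 and equals $-\Lambda Nq_\rc+o_\rho(1)$ in phase 2. So we can choose $\psi^0$ such that, for small $\rho$,
\be\label{eq.C0}
\big|C^0(I,q)-\Lambda\big(\tfrac12I-Nq_\rc\big)\big|\leq c_1K,
\ee
where $c_1$ depends only on $F^0$ and $\kappa$. We fix $\Lambda\geq10c_1K$ with $3e^{-\Lambda/(8\nu)}\leq\ep/20$.

\medskip\noindent\emph{Step 3: use of the option.} Set $\pi_0=1/(1+e^{K/2})\leq\delta$ and $\pi_1=1/(1+e^{-K})\geq1-\delta$. We claim that
\be\label{eq.logit}
\E^Q\big|q_\rc-\pi_I(q_\rb+q_\rc)\big|\leq o_\rho(1)+o(1).
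\ee
Let $\chi_I$ be a smooth function with $|\chi_I|\leq2K$ which equals $\gamma_I(l)$ near $\xi_l(\bar T)$, for $l\in\{\ra,\rb,\rc\}$. Put
$$
w_I(t,x)=-2\log\E^R\big[e^{-\chi_I(X_{\bar T})/2}\,\big|\,X_t=x\big].
$$
Then $-\partial_tw_I-\Delta w_I+D\phi_n\cdot Dw_I+\frac12|Dw_I|^2=0$. For a fixed index $I$ and any control, It\^o's formula gives, conditionally on the past at time $t$,
\be\label{eq.w}
\E_t\Big[\chi_I(X_{\bar T})+\frac12\int_t^{\bar T}|\beta|^2\Big]=w_I(t,X_t)+\frac12\E_t\int_t^{\bar T}|\beta+Dw_I|^2 .
\ee
Since the route $I$ is known at time $t_*$, this also applies to the random index $I$ when $t=t_*$. The feedback $-Dw_I$ satisfies $\E_t\int|\beta|^2\leq8K$, and it multiplies the law $R$ by a constant times $e^{-\chi_I(X_{\bar T})/2}$. By the last part of Lemma \ref{lem.routes}, if it is used from time $t_*$ on the event $\mathcal E$, it leads to $L=\rc$ with conditional probability $\pi_I+o(1)$.

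Consider a player starting with law $m$. Compare the optimal control $\beta$ with the control which agrees with it, except that on $\mathcal E$ it switches to $-Dw_I$ at time $t_*$. Lemma \ref{lem.finite} applies to both. By (R3), \eqref{eq.cost} and \eqref{eq.gamma}, for each of them the cost $\int_0^{\bar T}f_t(X_t)dt$ on $\mathcal E$ equals $C(I,\ra,q)+\chi_I(X_{\bar T})$, up to an error $o_\rho(1)+o(1)$ in $L^1$. The term $C(I,\ra,q)$ is the same for both. So the optimality of $\beta$ and \eqref{eq.w} give
$$
\E\Big[{\bf 1}_{\mathcal E}\int_{t_*}^{\bar T}|\beta_t+Dw_I(t,X_t)|^2dt\Big]\leq o_\rho(1)+o(1).
$$
Conditionally on $X^0$, this integral bounds the relative entropy of the laws of the two trajectories. Pinsker's inequality and (R3) give \eqref{eq.logit} with $p$ in place of $q$, and Lemma \ref{lem.finite} gives \eqref{eq.logit}.

\medskip\noindent\emph{Step 4: the choice of the major player.} By \eqref{eq.C0} we have $|C^0|\leq2\Lambda$, so $d\tilde Q/dR^0\geq e^{-2\Lambda/\nu}$. This bound does not depend on $\rho$. Hence, by \eqref{eq.logit} and Lemma \ref{lem.finite}, the event
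$$
\mathcal G=\big\{N|q_\rc-\pi_I(q_\rb+q_\rc)|\leq\delta\big\}
$$
has probability at least $1-o_\rho(1)-o(1)$ under both $\tilde Q$ and $R^0$.

If $j=0$, then $Nq_\rc\leq\delta$. If $j=1$, then $N(q_\rb+q_\rc)\in[1-\delta,1]$, so that on $\mathcal G$ we have $Nq_\rc\leq2\delta$ when $I=0$ and $Nq_\rc\geq1-3\delta$ when $I=1$. In both cases, by \eqref{eq.C0}, every value of $C^0$ on $\mathcal G\cap\{I\neq j\}$ exceeds every value on $\mathcal G\cap\{I=j\}$ by at least
$$
\Lambda(\tfrac12-5\delta)-2c_1K\geq\Lambda/4 .
$$
Since $R^0(\mathcal G\cap\{I=j\})\geq\frac12-o_\rho(1)-o(1)$, we obtain
$$
Q(I\neq j)\leq3e^{-\Lambda/(8\nu)}+o_\rho(1)+o(1).
$$
We fix $\rho$ small; this determines $S=S_1+S_2$, independently of $\lambda$. Then, for every small $\tau$, we can choose $h$ and $n$ so that $Q(I\neq j)\leq\ep/10$ and the errors in Step 5 below are at most $1$.

\medskip\noindent\emph{Step 5: bistability.} Put $c=\E^QC(I,\ra,q)$. By \eqref{eq.low} and \eqref{eq.up}, $|v-c|\leq1$ in $O_1^0$.

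Let $j=0$. By \eqref{eq.low} and \eqref{eq.gamma},
$$
v\geq c-KQ(I=1)-1\ \text{ in }O_1,\qquad v\geq c+K-2KQ(I=1)-1\ \text{ in }O_1^1 .
$$
These bounds imply \eqref{eq.bistable}.

Let $j=1$. By \eqref{eq.low} and \eqref{eq.gamma}, $v\geq c-K-1$ in $O_1$. For $x\in O_1^1$ we use the feedback $-Dw_1$ from time $0$. Note that $\gamma_I\leq\gamma_1+3K{\bf 1}_{\{I=0\}}$, and that $w_1(0,x)\leq-K+2\log2+o(1)$ by Lemma \ref{lem.routes}. Thus \eqref{eq.cost} and \eqref{eq.w} give
$$
v\leq c-K+2+3KQ(I=0)+1\ \text{ in }O_1^1 .
$$
As $4+3\ep K/10\leq\ep K$, these bounds imply \eqref{eq.bistable} again. The proof of Proposition \ref{prop.cont} is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monotone one-way case}\label{sec.pos}

Here we prove Theorem \ref{thm.main}-(i). The argument combines the monotonicity identity of \cite{LL07} with the continuation method of \cite[Chapter 4]{CDLL}. We include it so that both directions of the theorem refer to the same notion of solution.

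\subsection{The major player ignores the crowd}

Assume that $F^0$ does not depend on $m$. Let $\phi^0$ be the smooth solution of $-\partial_t\phi^0-\nu\Delta\phi^0+\frac12|D\phi^0|^2=\lambda F^0+V^0$, with $\phi^0(T)=0$. By Subsection \ref{sub.drift}, $Q$ is the law of the diffusion with drift $-D\phi^0$. We realize these diffusions, for all starting points, with a single Brownian motion.

Let $f$ be an adapted running cost, bounded in $C^3(\T^d)$. By Lemma \ref{lem.HJ}, it has a value $u$ which is bounded in $C^3$, and the feedback $-Du$ is optimal. This feedback generates a flow $(m_t)$ from any initial law $m$. Consider two such sets of data, $(f,m)$ and $(f',m')$. Using the feedback of each problem in the other one and adding, we get
\begin{multline*}
\frac12\E\int_{t_0}^T\!\!\int|Du_t-Du'_t|^2\,d(m_t+m'_t)\,dt\\
=\int(u_{t_0}-u'_{t_0})\,d(m-m')-\E\int_{t_0}^T\!\!\int(f_t-f'_t)\,d(m_t-m'_t)\,dt .
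\end{multline*}
As $Du'$ is Lipschitz continuous, a synchronous coupling bounds $\E\,{\bf d}_2^2(m_t,m'_t)$ by a constant times the sum of ${\bf d}_2^2(m,m')$ and the left-hand side. Suppose now that, for some $\theta\in[0,1]$,
\be\label{eq.theta}
f_t=\theta\lambda F(X^0_t,\cdot,m_t)+k_t,\qquad f'_t=\theta\lambda F(X^0_t,\cdot,m'_t)+k'_t .
\ee
By monotonicity and Young's inequality,
\be\label{eq.stab}
\E\int_{t_0}^T{\bf d}_2^2(m_t,m'_t)dt\leq C\Big({\bf d}_2(m,m')+\E\int_{t_0}^T\|Dk_t-Dk'_t\|_\infty^2dt\Big),
\ee
where $C$ depends only on $T$ and on the $C^3$ bounds of $f$ and $f'$.

Let $(\mathcal S_\theta)$ be the following statement: for every adapted $k$ with $\|k_t\|_{C^3}\leq\|V\|_{C^3}+(1-\theta)\lambda\|F\|_{C^3}$, there is a flow generated by the cost $f$ in \eqref{eq.theta}. Here the norms are taken in $x$, uniformly in the other variables. Such a flow is unique by \eqref{eq.stab}, and $(\mathcal S_0)$ is true. Assume $(\mathcal S_\theta)$, and let $k$ be as in $(\mathcal S_{\theta+\theta'})$. To an adapted flow $\mu$, associate the flow given by $(\mathcal S_\theta)$ for the input $k+\theta'\lambda F(X^0,\cdot,\mu)$. By \eqref{eq.stab}, this map is a contraction when $\theta'$ is less than a constant independent of $\theta$. Hence $(\mathcal S_1)$ holds.

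Take $\theta=1$ and $k=V$, and define $U(t_0,x_0,x,m)=u_{t_0}(x)$. By uniqueness and the Markov property of $X^0$, we have $u_t=U(t,X^0_t,\cdot,m_t)$ for all $t$. So (a) and (b) of Definition \ref{def.sol} hold. To compare two starting points $(x_0,m)$ and $(x_0',m')$, apply \eqref{eq.stab} with
$$
k'_t-k_t=\lambda\big(F(X^{0\prime}_t,\cdot,m'_t)-F(X^0_t,\cdot,m'_t)\big),
$$
and use $\|u_{t_0}-u'_{t_0}\|_\infty\leq\E\int\|f_t-f'_t\|_\infty dt$. This shows that $U$ is continuous in $(x_0,m)$, uniformly in $t_0$. Continuity in time then follows from \eqref{eq.DPP}.

\subsection{The crowd ignores the major player}

Assume that $D_xF$ does not depend on $x_0$. Then $F=F_1(x,m)+F_2(x_0,m)$, with $F_1$ monotone. The previous construction, applied to $F_1$, gives a continuous map $U_1(t,x,m)$ and deterministic flows $(m_t)$, which depend continuously on $(t_0,m)$. Define $Q$ by \eqref{eq.Gibbs} and set
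$$
U(t_0,x_0,x,m)=U_1(t_0,x,m)+\E^Q\int_{t_0}^T\lambda F_2(X^0_t,m_t)\,dt .
$$
This map is continuous and $D_xU=D_xU_1$. Since the flow is deterministic, $X^0$ is a Markov process under $Q$, and \eqref{eq.DPP} follows. This ends the proof of Theorem \ref{thm.main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Diffusions attracted by a finite set}\label{app.conf}

\begin{proof}[Proof of Lemma \ref{lem.routes}]
We first use the potential $\frac n2\dist(x,Z(t))^2$, where the finite set $Z(t)$ is defined as follows. We start with $Z(t)=Z_0$. For type 2, at time $2h$ we replace $z_1^1$ by the two points $z_1^1-\frac r2\ev$ and $z_1^1+\frac r2\ev$, assigned to $\rb$ and $\rc$. During $[3h,4h]$, and during the first $h$ units of time of each later phase, the points move smoothly to the positions of their routes while remaining distinct. This is always possible if $d\geq2$, and it is possible for $d=1$ because the cyclic order is preserved. At other times the points do not move. We let $L$ be the route whose final point is nearest to $X_{\bar T}$.

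For the major player we use a set $Z^0(t)$. For type 1 it is the single point $\xi^0_0$. For type 2 it starts as a single point. At time $h$ this point is replaced by two points placed symmetrically about it, at distance $1/10$ along a coordinate axis. They move to $\xi^0_0$ and $\xi^0_1$ during $[3h,4h]$. At the beginning of the second phase they are replaced by the single point occupied by both routes. We let $I$ be the label of the point nearest to $X^0_{t_*}$.

Consider an interval $[s_0,s_1)$ on which $Z$ does not jump, and put $\mathsf d_t=\dist(X_t,Z(t))$. Where it is positive, the distance is locally a minimum of finitely many smooth functions. So the It\^o--Tanaka formula gives, there,
$$
d\mathsf d_t\leq\Big(-n\,\mathsf d_t+C+\frac C{\mathsf d_t}\Big)dt+\sqrt2\,d\mathsf w_t,
$$
where $\mathsf w$ is a real Brownian motion and $C$ does not depend on $n$. Fix $\theta>0$. For large $n$, the drift is at most $-n\theta/4$ when $\mathsf d_t\geq\theta/2$. Moreover
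$$
\sup_{s_0\leq s\leq t\leq s_1}\big(\sqrt2(\mathsf w_t-\mathsf w_s)-n\theta(t-s)/8\big)\longrightarrow0\qquad\text{in probability.}
$$
Hence, with probability tending to $1$, uniformly in $X_{s_0}$,
\be\label{eq.conf}
\mathsf d_t\leq\mathsf d_{s_0}+\theta\ \text{ on }[s_0,s_1),\qquad\mathsf d_t\leq\theta\ \text{ on }[s_0+\theta,s_1).
\ee
The same holds for $X^0$.

Take $\theta$ small compared with $h$, $r$ and the distances between the points of $Z(t)$. By \eqref{eq.conf}, the process cannot leave the connected component of $\{\dist(\cdot,Z)\leq\mathsf d_{s_0}+\theta\}$ in which it starts, and after time $s_0+\theta$ it follows one point of $Z$. At time $0$, the points $z_i^0$ and $z_i^1$ are $2r$ apart and the points $\bar x_i$ are at least $10\ell$ apart; this gives (R2). At time $2h$, a process near $z_1^1$ is at distance about $r/2$ from the two new points, and these are at distance at least $3r/2$ from the other points of $Z$. So it follows one of the two new points, while a process near another point stays there. This gives (R1) and (R3).

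Suppose that $X$ starts at time $t_*$ within $r/4$ of $z_1^1$. With probability tending to $1$, it coincides up to time $2h$ with an Ornstein--Uhlenbeck process of rate $n$ centered at $z_1^1$. Its law at time $2h$ is therefore asymptotic, in total variation, to a Gaussian law centered at $z_1^1$. In the component containing the two new points, the drift is symmetric under the reflection which exchanges them. So each is selected with probability tending to $1/2$. The same argument applies to $I$.

It remains to regularize the potentials. For $t\leq0$ put $\phi_n=-2\log P_{|t|}e^{-g/2}$; this map is smooth up to $t=0$. For $t>0$, mollify the potential in $(t,x)$, join it smoothly to this map on a short interval after $0$, and cut it off on a short interval before $\bar T$. For fixed $n$, as the mollification scale and these intervals shrink, the gradients stay bounded and converge almost everywhere. A diffusion with bounded drift has a transition density which is bounded in $L^2$ at times bounded away from its starting time. So the relative entropy between the laws of the original and the regularized diffusions tends to $0$, uniformly in the starting time and point. We choose the regularization so that their total variation distance is at most $1/n$. We do the same for $\phi^0_n$.
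\end{proof}

\section{Stochastic Hamilton--Jacobi equations}

The following lemma is standard; see \cite[Chapter 4]{CDLL}.

\begin{Lemma}\label{lem.HJ}
Let $f$ be progressively measurable for a Brownian filtration independent of $B$, with $\|f_t\|_{C^3(\T^d)}\leq M$. There is an adapted field $u$, with $u_T=0$ and $\|u_t\|_{C^3}\leq C(M,T)$, such that, for every control $\alpha$ and $dX=\alpha\,dt+\sqrt2dB$, the process
$$
u_t(X_t)+\int_{t_0}^t\Big(\frac12|\alpha_s|^2+f_s(X_s)-\frac12|\alpha_s+Du_s(X_s)|^2\Big)ds
$$
is a martingale.
\end{Lemma}

\begin{proof}
Let $H$ be smooth and convex, with bounded derivatives of all positive orders, and equal to $\frac12|p|^2$ for $|p|\leq TM$. Since $\|DP_s\chi\|_\infty\leq Cs^{-1/2}\|\chi\|_\infty$, the equation
$$
u_t=\E_t\int_t^TP_{s-t}\big(f_s-H(Du_s)\big)ds
$$
has a unique solution bounded in $C^1$, by a contraction argument. Differentiating it and using Gronwall's lemma with the kernel $(s-t)^{-1/2}$ gives the $C^3$ bound. For each $x$, the process $u_t(x)+\int_{t_0}^t(\Delta u_s-H(Du_s)+f_s)(x)ds$ is a martingale. As $B$ is independent of $u$, the It\^o--Wentzell formula shows that $u_t(X_t)$ has drift $H(Du)+\alpha\cdot Du-f$. Thus $u$ is the value function for the running cost $H^*(-\alpha)+f$, where $H^*$ is the Legendre transform of $H$. Using the same control from two starting points gives $|Du|\leq TM$. Hence $H(Du)=\frac12|Du|^2$, and the claim follows.
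\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} Ahuja, S. (2016). {\it Wellposedness of mean field games with common noise under a weak monotonicity condition.} SIAM J. Control Optim. 54, 30--48.

\bibitem{BF} Bardi, M., Fischer, M. (2019). {\it On non-uniqueness and uniqueness of solutions in finite-horizon mean field games.} ESAIM Control Optim. Calc. Var. 25, paper 44.

\bibitem{BD} Bou\'e, M., Dupuis, P. (1998). {\it A variational representation for certain functionals of Brownian motion.} Ann. Probab. 26, 1641--1659.

\bibitem{BC} Briani, A., Cardaliaguet, P. (2018). {\it Stable solutions in potential mean field game systems.} NoDEA Nonlinear Differential Equations Appl. 25, paper 1.

\bibitem{CCP2} Cardaliaguet, P., Cirant, M., Porretta, A. (2020). {\it Remarks on Nash equilibria in mean field game models with a major player.} Proc. Amer. Math. Soc. 148, 4241--4255.

\bibitem{CCP} Cardaliaguet, P., Cirant, M., Porretta, A. (2023). {\it Splitting methods and short time existence for the master equations in mean field games.} J. Eur. Math. Soc. 25, 1823--1918.

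\bibitem{CDLL} Cardaliaguet, P., Delarue, F., Lasry, J.-M., Lions, P.-L. (2019). {\sc The master equation and the convergence problem in mean field games.} Princeton University Press.

\bibitem{CD} Carmona, R., Delarue, F. (2018). {\sc Probabilistic theory of mean field games with applications I, II.} Springer.

\bibitem{DM} Delarue, F., Mou, C. (2025). {\it Major-minor mean field games: common noise helps.} arXiv:2501.02627.

\bibitem{Fo} Foguen Tchuendom, R. (2018). {\it Uniqueness for linear-quadratic mean field games with common noise.} Dyn. Games Appl. 8, 199--210.

\bibitem{FP} Frankel, D., Pauzner, A. (2000). {\it Resolving indeterminacy in dynamic settings: the role of shocks.} Quart. J. Econ. 115, 285--304.

\bibitem{GMMZ} Gangbo, W., M\'esz\'aros, A. R., Mou, C., Zhang, J. (2022). {\it Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity.} Ann. Probab. 50, 2178--2217.

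\bibitem{GM} Graber, P. J., M\'esz\'aros, A. R. (2023). {\it On monotonicity conditions for mean field games.} J. Funct. Anal. 285, 110095.

\bibitem{H10} Huang, M. (2010). {\it Large-population LQG games involving a major player: the Nash certainty equivalence principle.} SIAM J. Control Optim. 48, 3318--3353.

\bibitem{KP} Kydland, F. E., Prescott, E. C. (1977). {\it Rules rather than discretion: the inconsistency of optimal plans.} J. Polit. Econ. 85, 473--491.

\bibitem{LL07} Lasry, J.-M., Lions, P.-L. (2007). {\it Mean field games.} Jpn. J. Math. 2, 229--260.

\bibitem{LL18} Lasry, J.-M., Lions, P.-L. (2018). {\it Mean-field games with a major player.} C. R. Math. Acad. Sci. Paris 356, 886--890.

\bibitem{Me} Meynard, C. (2026). {\it Lipschitz solutions to mean field games with a major player and applications.} arXiv:2603.15204.

\bibitem{MZZ} Mou, C., Zhang, J., Zhou, J. (2026). {\it Local well-posedness of general mean field game master equations.} arXiv:2606.29132.

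\end{thebibliography}
\end{document}
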